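\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb N}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\def\D{\mathbb D}\def\Sp{\mathbb S^2}
\def\cL{\mathcal L}\def\cO{\mathcal O}\def\cG{\mathcal G}\def\cE{\mathcal E}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Minimal time for null controllability of the parabolic spherical Baouendi--Grushin equation from moving regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the heat equation of the canonical almost-Riemannian structure on $\Sp$, whose minimal null-control time from a fixed spherical crown was found by Tamekue. We replace the crown by an arbitrary open set, carried by an arbitrary isotopy of the sphere, and give a necessary and sufficient geometric condition for null controllability by controls compactly supported in the moving region. The region must meet all meridians at a single instant, and by then it must satisfy one planar separation condition for each Landau level. This yields a formula for the minimal time of every open set, at rest or rotating uniformly about the polar axis. Under rotation, any Landau level can determine this time. For a region bounded by two meridians, with opening $\theta$ and angular speed $c$, we prove that null controllability by $L^2$ controls holds if and only if $|c|T>2\pi-\theta$, and that it fails for every $T$ once two polar caps are removed.
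\end{abstract}

\tableofcontents

\section{Introduction}

The heat equation on a compact connected Riemannian manifold is null controllable from any nonempty open set in any positive time \cite{LR}. For Baouendi--Grushin operators, the answer depends on the time and on the shape of the control region \cite{BCG,BMM,BDE,Ko,DK,DKR}. On the sphere, Tamekue \cite{T22,T26} proved that the minimal time for the crown $\{\alpha<x_3<\beta\}$, $0\le\alpha<\beta\le1$, is $\ln(1/\sqrt{1-\alpha^2})$. He asked what happens for regions without rotational symmetry, in particular for those bounded by two meridians \cite[Section~2.2]{T26}.

In this paper we treat arbitrary open regions, and we allow them to move. For controls compactly supported in the moving region, we characterize null controllability by a geometric condition. For example, let an open set $\omega$ rotate about the $x_3$-axis with speed $c\in\R$, and put $z=x_1+ix_2$. The minimal time is infinite if $\omega$ misses a meridian, and otherwise it equals
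\[
\sup_{k\in\N}\ \sup_{|\zeta|=1}\ \inf\big\{t\ge0:\ e^{-(2k+1+ic)t}\zeta\in z(\omega)\big\}.
\]
We also settle the case of two meridians, at rest or rotating, for unrestricted $L^2$ controls.

Let $X_1,X_2$ generate the rotations of the unit sphere $\Sp\subset\R^3$ about the first two axes. With latitude $x$ and longitude $y$, we write
\[
z=e^{iy}\cos x,\qquad s=x_3=\sin x,\qquad d\mu=\cos x\,dx\,dy=ds\,dy .
\]
The spherical Baouendi--Grushin operator is
\[
\cL=X_1^2+X_2^2=\Delta_{\Sp}-\partial_y^2=\frac1{\cos x}\partial_x(\cos x\,\partial_x)+\tan^2x\,\partial_y^2 .
\]
It is self-adjoint on $L^2(\Sp;\mu)$ and elliptic off the equator. A \emph{meridian} is a closed half great circle from pole to pole, so it contains both poles.

For the flat equation, Koenig \cite{Ko} found that sums of ground states behave like complex polynomials, and used Runge's theorem to disprove observability. Duprez and Koenig \cite{DK} and Dard\'e, Koenig and Royer \cite{DKR} combined this idea with cut-off arguments to compute the minimal time for regions such as those lying between two graphs. Vanlaere \cite{Va} obtained obstructions on surfaces. Boulard, Hayat and Tr\'elat \cite{BHT} recently found the minimal time on closed almost-Riemannian surfaces when both exterior sides of a sufficiently thin collar around an analytic singular circle are observed. All these works concern fixed regions. Moving controls have been used for other equations \cite{MRR,CRZ,BEP}, but we know of no earlier result on them for a Baouendi--Grushin heat equation.

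Our proofs rest on three mechanisms. The eigenvalues of $-\cL$ are $k(k+1)+(2k+1)|n|$, where $n\in\Z$ is the frequency in $y$. We call $k\in\N=\{0,1,\dots\}$ the (Landau) \emph{level}.

\smallskip
\emph{(i) Separation of the levels.} A solution of level $k$ is described by holomorphic functions of $e^{(2k+1)t}z$. Differential operators in $(t,y)$ separate finitely many levels locally. An iteration in $k$ then observes all high levels from any region that meets every meridian.

\smallskip
\emph{(ii) Backward uniqueness along an uncontrolled meridian.} As long as some meridian stays away from the control, a solution cannot be brought to zero near it unless it was already zero there.

\smallskip
\emph{(iii) Observation near the poles.} Since $z$ vanishes at the poles, a region that reaches a pole sees the holomorphic functions in (i) on whole sectors. This removes the obstruction in (ii).

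\section{Main results}

Let $\cO\subset(0,T)\times\Sp$ be open, with slices $\cO_t=\{p:(t,p)\in\cO\}$. We study
\begin{equation}\label{eq:sys}
\begin{cases}
\partial_tf-\cL f=u\mathbf 1_{\cO}&\text{in }(0,T)\times\Sp,\\
f|_{t=0}=f_0&\text{in }\Sp .
\end{cases}
\end{equation}
The system is \emph{null controllable} from $\cO$ if each $f_0\in L^2(\Sp)$ admits a control $u\in L^2(\cO)$ with $f(T)=0$. It is \emph{compactly null controllable} if, moreover, $u$ can be chosen with compact support in $\cO$. The result that we extend is the following.

\begin{theorem}[\cite{T26}]\label{thm:crown}
Let $\cO=(0,T)\times\{\alpha<x_3<\beta\}$ with $0\le\alpha<\beta\le1$. Then \eqref{eq:sys} is null controllable if and only if $T>\ln(1/\sqrt{1-\alpha^2})$.
\end{theorem}

Let $\D$ be the open unit disc. A subset of $\C$ \emph{surrounds} $\overline\D$ if it contains the boundary of some bounded open set containing $\overline\D$. For $k\in\N$ we define the open map
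\[
\pi_k:\R\times\Sp\to\C,\qquad \pi_k(t,p)=e^{(2k+1)t}z(p).
\]

\begin{definition}
The set $\cO$ satisfies \emph{condition} (G) if there is $\tau\in(0,T)$ such that
\begin{itemize}
\item[(G1)] $\cO_\tau$ meets every meridian;
\item[(G2)] for every $k\in\N$, the set $\pi_k(\cO\cap\{t<\tau\})$ surrounds $\overline\D$.
\end{itemize}
\end{definition}

An \emph{isotopy} is a family $(\Psi_t)_{0\le t\le T}$ of homeomorphisms of $\Sp$ that is jointly continuous in $(t,p)$. For $A\subset\Sp$ we put $\Psi[A]=\{(t,\Psi_t(p)):0<t<T,\ p\in A\}$.

\begin{theorem}\label{thm:main}
Let $\cO\subset(0,T)\times\Sp$ be open, with $\cO_t\ne\emptyset$ for all $t\in(0,T)$.
\begin{enumerate}
\item If $\cO$ satisfies {\rm(G)}, then \eqref{eq:sys} is compactly null controllable.
\item If $\Sp\setminus\cO_t$ is connected for every $t$, the converse holds.
\item Let $\cO=\Psi[\omega]$, where $\omega$ is any nonempty open set and $\Psi$ any isotopy. Then \eqref{eq:sys} is compactly null controllable if and only if $\Psi[\Sp\setminus Z]$ satisfies {\rm(G)} for every connected component $Z$ of $\Sp\setminus\omega$.
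\end{enumerate}
\end{theorem}

For uniform rotations the criterion becomes a formula. Let $R_y$ be the rotation of angle $y$ about the $x_3$-axis. For $A\subset\Sp$ and $c\in\R$, set, with $\inf\emptyset=+\infty$,
\begin{align*}
T_k(A,c)&=\sup_{|\zeta|=1}\ \inf\big\{t\ge0:\ e^{-(2k+1+ic)t}\zeta\in z(A)\big\},\\
T_*(A,c)&=\begin{cases}\sup_{k\in\N}T_k(A,c)&\text{if $A$ meets every meridian},\\ +\infty&\text{otherwise.}\end{cases}
\end{align*}

\begin{theorem}\label{thm:rot}
Let $\omega\subset\Sp$ be open, let $c\in\R$, and let $\cO_t=R_{ct}\omega$.
\begin{enumerate}
\item System \eqref{eq:sys} is compactly null controllable if and only if $T>T_*(\omega,c)$.
\item If it is null controllable, then $T\ge T_*(\overline\omega,c)$ and $T>T_0(\overline\omega,c)$.
\end{enumerate}
In particular, the minimal time for $L^2$ controls lies between $T_*(\overline\omega,c)$ and $T_*(\omega,c)$.
\end{theorem}

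\begin{remark}
For $c=0$ we have $T_k=T_0/(2k+1)$, so that
\[
T_*(\omega,0)=\sup_y\ \inf\{\ln(1/\cos x):(x,y)\in\omega\}.
\]
For a crown we recover Theorem~\ref{thm:crown}, including the failure at the critical time.
\end{remark}

\begin{remark}
For $c\neq0$, any level $k$ can determine the minimal time. Let $0<\eps<\pi$, and let $\omega$ be the complement of
\[
\{p:\ z(p)=e^{-(2k+1+ic)t+i\psi}\text{ for some }0\le t\le1,\ |\psi|\le\eps\}.
\]
Then $\omega$ contains the poles and $T_k(\omega,c)=T_k(\overline\omega,c)=1$. Along a spiral of level $j\ne k$, the phase $\psi$ varies at speed at least $2|c|/(2k+1)$. Hence $T_j(\omega,c)\le(2k+1)\eps/|c|$, which is as small as we wish.
\end{remark}

The last theorem concerns regions bounded by meridians.

\begin{theorem}\label{thm:lune}
Let $U\subset(0,T)\times\R/2\pi\Z$ be an open set that projects onto $\R/2\pi\Z$. Then \eqref{eq:sys} is null controllable from $\cO=\{z\ne0,\ (t,y)\in U\}$.

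For the rotating lune $\cO=\{z\neq0,\ ct<y<ct+\theta\}$, with $0<\theta<2\pi$ and $c\in\R$, system \eqref{eq:sys} is null controllable if and only if $|c|T>2\pi-\theta$. If fixed caps around both poles are removed from the lune, it is not null controllable for any $c$ and $T$.
\end{theorem}

\subsection{Strategy for the proofs}

For sufficiency, we observe the levels $K\le k<2K$ in time $K^{-1/2}$ at cost $K^{CK}$, up to an error due to higher levels. Those decay by a factor $e^{-4K^{3/2}}$ in the same time, so we can iterate as Lebeau and Robbiano do \cite{LR}, with the level in place of the frequency. Finitely many levels remain, and (G2) controls them through the maximum principle. A splitting into slowly and rapidly decaying transverse components also appears, in another form, in \cite{BHT}.

For necessity, we adapt the polynomial argument of \cite{Ko,DK} to every level. A Carlson-type argument in two spectral variables gives backward uniqueness. It shows that, when the uncontrolled set is connected, the control is useless after the last instant at which (G1) holds. The components of the uncontrolled set are glued by cut-offs, as in \cite{DK,T26}.

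\subsection{Comments and open questions}

Sweeping all meridians is not enough. Let two small discs start together, travel along the equator in opposite directions, and meet again. Every $\pi_k(\cO)$ surrounds $\overline\D$, yet null controllability fails by Proposition~\ref{pro:free}.

Two cases are not decided here. First, for unrestricted $L^2$ controls, Theorem~\ref{thm:rot} gives the exact minimal time only when $T_*(\overline\omega,c)=T_*(\omega,c)$. By monotonicity, this equality holds for the open $\delta$-neighbourhood of any set, for all but countably many $\delta$. Theorem~\ref{thm:lune} shows that in the remaining cases the two notions of controllability can differ. Second, when components of $\Sp\setminus\cO_t$ split or merge, we prove that (G) is sufficient, but we have no characterization.

\subsection{Structure of the paper}

Section~\ref{s:levels} sets up the level expansion and the separation estimates. Section~\ref{s:suff} proves the first part of Theorem~\ref{thm:main}. Section~\ref{s:min} proves its other parts and Theorem~\ref{thm:rot}. Section~\ref{s:lune} proves Theorem~\ref{thm:lune}. Three one-variable lemmas are deferred to the appendix.

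\section{Well-posedness, level expansion and separation estimates}\label{s:levels}

We write $\|\cdot\|$ for the norm of the complex space $L^2(\Sp;\mu)$, and $\|\cdot\|_S$ for the $L^2$ norm on a set $S\subset\R\times\Sp$.

\subsection{Well-posedness and level expansion}

For $L^2$ data, \eqref{eq:sys} has a unique solution $f\in C([0,T];L^2(\Sp))$, and $X_1f,X_2f\in L^2((0,T)\times\Sp)$; see \cite[Section~3.1]{T26}. Let
\[
P_k(n,s)=\sum_{j=0}^k\binom{k+n}{j}\binom{k+n}{k-j}\Big(\frac{s-1}2\Big)^{k-j}\Big(\frac{s+1}2\Big)^{j}
\]
be the Jacobi polynomial $P_k^{(n,n)}(s)$. It has degree at most $k$ in each of $n$ and $s$, and the parity of $k$ in $s$. For $|s|\le1$, its coefficients as a polynomial in $n$ are bounded by $4^{k+1}$. Its value at $s=1$ is $\binom{n+k}k$, and the coefficient of $s^k$ is $\kappa_k(n)=2^{-k}\binom{2n+2k}k$.

For $k,n\in\N$, the function $z^nP_k(n,s)$ is a spherical harmonic of degree $k+n$. It is therefore an eigenfunction of $-\cL$, with eigenvalue
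\[
\lambda_{k,n}=k(k+1)+(2k+1)|n| .
\]
These functions and their conjugates give an orthogonal basis, and
\begin{equation}\label{eq:norm}
\frac{4\pi}{2k+2n+1}\le\|z^nP_k(n,s)\|^2\le4\pi\binom{n+k}k^2 .
\end{equation}
Indeed, by \cite[(4.3.3)]{Sz} the middle term is the left one times $4^n\prod_{j=1}^n\frac{k+j}{k+n+j}\ge4^n/\binom{2n}n\ge1$. The upper bound holds because $|P_k(n,s)|\le P_k(n,1)$ on $[-1,1]$ \cite[Theorem~7.32.1]{Sz}.

Let $D=\zeta\,d/d\zeta$. For a holomorphic function $F(\zeta)$, put
\[
\cE_kF(t,p)=e^{k(k+1)t}\,\big(P_k(D,s)F\big)(\pi_k(t,p)).
\]
For $n\in\N$, let $E_{k,n}=\cE_k\zeta^n=e^{\lambda_{k,n}t}z^nP_k(n,s)$ and $E_{k,-n}=\overline{E_{k,n}}$. Let $\cG$ be the space of finite sums $g=\sum c_{k,n}E_{k,n}$. Its elements solve the adjoint equation $\partial_tg+\cL g=0$, and it is invariant under conjugation and time translation. We write $g^K$ for the part of $g$ with levels $k\ge K$. Then
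\begin{equation}\label{eq:diss}
\|g^K(t-\delta)\|\le e^{-K^2\delta}\|g^K(t)\|,\qquad \delta\ge0,\ K\in\N .
\end{equation}

\subsection{Observable sets}

We call a measurable set $S\subset[0,T]\times\Sp$ \emph{observable} if $\|g(0)\|\le C\|g\|_S$ for some $C$ and all $g\in\cG$. By duality \cite[Theorem~2.44]{Co} and density, this means that every $f_0$ can be steered to zero by an $L^2$ control that vanishes outside $S$.

System \eqref{eq:sys} is compactly null controllable if and only if $\cO$ contains an observable compact set. To prove the nontrivial direction, exhaust $\cO$ by compact sets $S^m$. The data steered to zero by a control of norm at most $m$ supported in $S^m$ form a closed convex symmetric set. These sets cover $L^2(\Sp)$, so by Baire's theorem one of them is a neighbourhood of $0$.

\subsection{Separation of the levels}

We introduce the commuting operators
\[
Q_j^\pm=\partial_t-j(j+1)\pm i(2j+1)\partial_y .
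\]
Conjugation exchanges $Q_j^+$ and $Q_j^-$, and for $n\ge0$,
\begin{equation}\label{eq:Q}
Q_j^+E_{k,n}=(k-j)(2n+k+j+1)E_{k,n},\qquad Q_j^-E_{k,n}=(k+j+1)(2n+k-j)E_{k,n}.
\end{equation}
For $N\ge2$ and $0<r\le1$, let $\phi_{N,r}$ be the probability density on $\R^2$ proportional to $(1-|\xi|^2/r^2)_+^{2N}$. Its derivatives of order less than $2N$ are continuous and bounded by $(N/r)^{CN}$, with $C$ absolute.

Let $N\ge2$ and $I\subset\{0,\dots,N-1\}$, and let $h=\sum c_{j,n}E_{j,n}\in\cG$ have all its levels in $I$. To each $k\in I$ we attach the polynomials
\begin{gather}
q_k(n)=\prod_{j\in I\setminus\{k\}}(2n+k+j+1)\prod_{j\in I}(2n+k-j),\notag\\
F_k=\sum_{n\ge0}c_{k,n}\zeta^n,\qquad G_k=q_k(D)F_k,\qquad H_k=\binom{D+k}kG_k .\label{eq:FGH}
\end{gather}
For integers $n\ge N/2$ we have $q_k(n)\ge1$. So \eqref{eq:norm} and Parseval's identity give
\begin{equation}\label{eq:pars}
\Big\|\sum_{n\ge N/2}c_{k,n}E_{k,n}(t)\Big\|\le\sqrt{4\pi}\,e^{k(k+1)t}\max_{|\zeta|=e^{(2k+1)t}}|H_k(\zeta)| .
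\end{equation}
Negative frequencies will be treated by applying the same estimates to $\overline h$.

\begin{lemma}\label{lem:sep}
Let $t_0\in\R$ and $0<\eta\le1$. Let $p_0\in\Sp$ have coordinates $(s_0,y_0)$, with $\rho=|z(p_0)|>0$. Set $\zeta_0=\pi_k(t_0,p_0)$ and
\[
B=\{(2k+1)|t-t_0|\le\eta,\quad |s-s_0|\le\eta\rho^2/4,\quad |y-y_0|\le\eta\}.
\]
There is an absolute constant $C$ such that, for all $\sigma\in\C$ with $|\sigma-s_0|\le\rho^2$,
\[
e^{k(k+1)t_0}\big|\big(P_k(D,\sigma)G_k\big)(\zeta_0)\big|\le(N/\eta)^{CN}\rho^{-1}\|h\|_B .
\]
In particular, this bound holds for $e^{k(k+1)t_0}|H_k(\zeta_0)|$.
\end{lemma}

\begin{proof}
The operator $Q=Q_k^-\prod_{j\in I\setminus\{k\}}Q_j^+Q_j^-$ has order less than $2N$ and constant coefficients bounded by $N^{CN}$. By \eqref{eq:Q}, $Qh$ is $\cE_kG_k$ multiplied by a nonzero integer.

Let $|s-s_0|\le l:=\eta\rho^2/4$. Then $|(1-s^2)\rho^{-2}-1|\le\eta/2$. So there is $t(s)$ with $\pi_k(t(s),s,y_0)=\zeta_0$ and $(2k+1)|t(s)-t_0|\le\eta/2$. For this fixed $s$, the function $e^{-k(k+1)(t-t_0)}Qh$ is holomorphic in $(2k+1)t+iy$. Its value at $(t(s),y_0)$ is thus its average, in that variable, against $\phi_{N,\eta/2}$ centred at this point. We integrate by parts to move $Q$ onto the weight, and use $k(k+1)|t-t_0|\le N$ on $B$. For the polynomial
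\[
Y(\sigma)=e^{k(k+1)t_0}\big(P_k(D,\sigma)G_k\big)(\zeta_0),
\]
this bounds $|Y(s)|$ by $(N/\eta)^{CN}$ times the $L^2(dt\,dy)$ norm of $h$ on the section of $B$ at height $s$. Hence
\[
\|Y\|_{L^2(s_0-l,s_0+l)}\le(N/\eta)^{CN}\|h\|_B .
\]
The Legendre polynomial of degree $j$ is bounded by $(2|w|+1)^j$ at $w\in\C$, and $\deg Y\le k$. Expanding $Y$ in Legendre polynomials on this interval gives
\[
|Y(\sigma)|\le(k+1)\,l^{-1/2}(9/\eta)^k\,\|Y\|_{L^2(s_0-l,s_0+l)},\qquad|\sigma-s_0|\le\rho^2 .
\]
This proves the estimate. Since $1-|s_0|\le\rho^2$, one of $\sigma=\pm1$ is admissible, and $P_k(D,\pm1)G_k=(\pm1)^kH_k$.
\end{proof}

The factor $q_k$ annihilates some low frequencies. We recover them with the spectral inequality \cite{LR,JL}: for each nonempty open $\omega_0\subset\Sp$ there is $C$ such that $\|Y\|\le e^{CL}\|Y\|_{L^2(\omega_0)}$ whenever $L\ge1$ and $Y$ is a sum of spherical harmonics of degree at most $L$.

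\begin{lemma}\label{lem:low}
Let $\omega$ be nonempty and open. There is $C$ with the following property for all $K\ge2$. If $h_1\in\cG$ has levels less than $K$, and $h_2$ is a combination of the $E_{k,n}$ with $K\le k<2K$ and $|n|\le K$, then
\[
\|h_2(0)\|\le K^{CK}\|h_1+h_2\|_{(0,1/K)\times\omega}.
\]
\end{lemma}

\begin{proof}
Choose a nonempty open set $\omega_0$ and $\eta\in(0,1]$ with $R_y\omega_0\subset\omega$ for $0\le y\le\eta$. Let $\phi$ be the translate of $\phi_{2K,\eta/(2K)}$ supported in $[0,\eta/K]^2$. Put $Q=\prod_{j<K}Q_j^+Q_j^-$ and
\[
Y(p)=\iint\phi(t,y)\,\big(Q(h_1+h_2)\big)(t,R_yp)\,dt\,dy .
\]
By \eqref{eq:Q}, $Q$ annihilates $h_1$ and multiplies each mode of $h_2$ by a positive integer. Also $\re\iint\phi\, e^{\lambda_{k,n}t+iny}\,dt\,dy\ge\cos1$ for $|n|\le K$. Thus $Y$ has degree at most $3K$ and $\|h_2(0)\|\le2\|Y\|$. Integration by parts gives $\|Y\|_{L^2(\omega_0)}\le K^{CK}\|h_1+h_2\|_{(0,1/K)\times\omega}$, and the spectral inequality concludes the proof.
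\end{proof}

\section{Observability under the geometric condition}\label{s:suff}

\begin{proposition}\label{pro:high}
Let $\omega$ be an open set that meets every meridian, and let $a<b$. There are $K\ge2$ and $C$ such that $\|g^K(a)\|\le C\|g\|_{(a,b)\times\omega}$ for all $g\in\cG$.
\end{proposition}

\begin{proof}
We first show that, for all large $K$, with $\delta=K^{-1/2}$ and $C=C(\omega)$,
\begin{equation}\label{eq:block}
\|g^K(0)\|\le K^{CK}M,\qquad M:=\|g\|_{(0,\delta)\times\omega}+\|g^{2K}(\delta)\| .
\end{equation}
Put $h=g-g^{2K}$, so that $\|h\|_{(0,\delta)\times\omega}\le M$. We use \eqref{eq:FGH} with $N=2K$ and $I=\{0,\dots,N-1\}$.

Since $\omega$ is open, it meets each meridian away from the poles. By compactness there are $\eta\in(0,1)$ and, for each $y$, a point $p_y$ of longitude $y$ such that $|z(p_y)|\ge\eta$ and the spatial factor of the box $B$ centred at $p_y$ lies in $\omega$. For $K\le k<2K$, set
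\[
t_y=\frac\delta2+\frac{\ln(1/|z(p_y)|)}{2k+1},\qquad\text{so that}\qquad\pi_k(t_y,p_y)=e^{(2k+1)\delta/2+iy}.
\]
For large $K$, the box centred at $(t_y,p_y)$ lies in $(0,\delta)\times\omega$. As $t_y\ge\delta/2$, Lemma~\ref{lem:sep} gives $e^{k(k+1)\delta/2}|H_k|\le K^{CK}M$ on the whole circle $|\zeta|=e^{(2k+1)\delta/2}$.

Write $h=h_1+h_2+h_3$. Here $h_1$ contains the levels less than $K$, while $h_2$ and $h_3$ contain the other modes with $|n|<K$ and $|n|\ge K$ respectively. By \eqref{eq:pars} for $h$ and $\overline h$, we have $\|h_3(\delta/2)\|\le K^{CK}M$. Hence $\|h_1+h_2\|_{(0,\delta/2)\times\omega}\le K^{CK}M$, and Lemma~\ref{lem:low} gives $\|h_2(0)\|\le K^{CK}M$. Since $g^K=h_2+h_3+g^{2K}$, this proves \eqref{eq:block}.

Now let $K_j=2^jK_0$, $t_0=a$, $t_{j+1}=t_j+2K_j^{-1/2}$ and $C_j=K_j^{CK_j}$, with $C$ as in \eqref{eq:block}. Fix $K_0$ so large that \eqref{eq:block} applies, $t_j<b$, and $C_{j+1}e^{-4K_j^{3/2}}\le1/2$ for all $j$. Put $m_j=\|g^{K_j}(t_j)\|/C_j$. By \eqref{eq:block} translated to $t_j$, and by \eqref{eq:diss},
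\[
m_j\le\|g\|_{(a,b)\times\omega}+\tfrac12m_{j+1}.
\]
Since $g$ is a finite sum, $m_j=0$ for large $j$. Thus $m_0\le2\|g\|_{(a,b)\times\omega}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
By (G1) and compactness, there are $\tau'>\tau$ and an open set $\omega$ that meets every meridian, with $[\tau,\tau']\times\overline\omega\subset\cO$. Take $K$ from Proposition~\ref{pro:high} for $(\tau,\tau')$.

For $k<K$, condition (G2) gives a bounded open set $\Omega_k\supset\overline\D$ with $\partial\Omega_k\subset\pi_k(\cO\cap\{t<\tau\})$. Choose $\eps\in(0,\tau)$ such that $e^{(2k+1)\eps}\,\overline\D\subset\Omega_k$ for all $k<K$. As $\pi_k$ is open, $\partial\Omega_k$ lies in the image of a compact subset of $\cO\cap\{t<\tau,\ z\ne0\}$. For small $\eta$, all the boxes of Lemma~\ref{lem:sep} centred on these compact sets lie in one compact set $S'\subset\cO\cap\{t<\tau\}$. Since the slices of $\cO$ are nonempty, we may assume that $S'$ also contains a ball $B_0\subset\{t<\eps\}$. We claim that $S=S'\cup([\tau,\tau']\times\overline\omega)$ is observable.

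Let $g\in\cG$ and $h=g-g^K$. We have $\|g^K(\tau)\|\le C\|g\|_S$, and therefore $\|h\|_{S'}\le C\|g\|_S$. Lemma~\ref{lem:sep}, with $N=K$, gives $|H_k|\le C\|g\|_S$ on $\partial\Omega_k$. By the maximum principle, the same bound holds in $\Omega_k$. Let $h_0$ be the part of $h$ with $|n|<K/2$. Using \eqref{eq:pars} for $h$ and $\overline h$, we get
\[
\|(g-h_0)(\eps)\|\le C\|g\|_S,\qquad\text{and hence}\qquad\|h_0\|_{B_0}\le C\|g\|_S .
\]
The function $h_0$ belongs to a fixed finite-dimensional space of real-analytic functions, on which $\|\cdot\|_{B_0}$ is a norm. So $\|h_0(0)\|\le C\|g\|_S$, and the claim follows.
\end{proof}

\section{Necessary conditions and minimal time}\label{s:min}

\subsection{Polynomial hulls}

The polynomial hull $\widehat L$ of a compact set $L\subset\C$ is the set of $\zeta$ such that $|F(\zeta)|\le\max_L|F|$ for every polynomial $F$. By Runge's theorem, it is the union of $L$ and the bounded components of $\C\setminus L$. In particular $\partial\widehat L\subset L$. The next lemma follows the idea of \cite{Ko,DK}.

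\begin{lemma}\label{lem:hull}
Let $S\subset[0,T]\times\Sp$ be compact and observable, and let $L_k=\pi_k(S)$. Then $\overline\D\subset\widehat{L_k}$ for every $k$, and every neighbourhood of $L_k$ surrounds $\overline\D$. Moreover, $\overline\D$ lies in the interior of $\widehat{L_0}$.
\end{lemma}

\begin{proof}
Let $\zeta\in\D$ and $\eps>0$. By \eqref{eq:norm}, observability and Cauchy's estimates, every polynomial $F$ satisfies
\[
|F(\zeta)|\le C\|\cE_kF(0,\cdot)\|\le C'\|\cE_kF\|_S\le C''\max_{\operatorname{dist}(\cdot,L_k)\le\eps}|F| .
\]
Apply this to $F^m$, take $m$-th roots, and let $m\to\infty$ and then $\eps\to0$. We obtain $\zeta\in\widehat{L_k}$, hence $\overline\D\subset\widehat{L_k}$. The boundary of the open $\eps$-neighbourhood of $\widehat{L_k}$ lies within distance $\eps$ of $L_k$, which gives the second assertion.

If the last assertion fails, there are points $\zeta_m\notin\widehat{L_0}$ that converge to some $\zeta_\infty$ with $|\zeta_\infty|=1$. Since $\zeta_m$ can be joined to infinity outside $\widehat{L_0}$, the function $(\zeta-\zeta_m)^{-3/4}$ has a holomorphic branch near $\widehat{L_0}$. This branch is a uniform limit of polynomials on $\widehat{L_0}$, so observability gives
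\[
\int_{\Sp}|z-\zeta_m|^{-3/2}d\mu\le C\int_0^T\!\!\int_{\Sp}|e^tz-\zeta_m|^{-3/2}d\mu\,dt .
\]
The right side is bounded in $m$, as one sees by integrating first in the two variables $(t,y)$. By Fatou's lemma, $|z-\zeta_\infty|^{-3/2}$ is integrable on $\Sp$. But after a rotation it is comparable to $(x^2+|y|)^{-3/2}$ near $x=y=0$, which is not integrable.
\end{proof}

\subsection{Backward uniqueness along an uncontrolled meridian}

\begin{lemma}\label{lem:back}
Let $0<x_0<\pi/2$ and $0<\theta<\pi$. Let $f\in C([0,L];L^2(\Sp))$ solve $\partial_tf-\cL f=u$ with $u\in L^2$. Assume that $f(L)$ and almost all $u(t)$ are supported in $\{|x|\le x_0,\ |y|\le\theta\}$. Then $f=0$ on $[0,L]\times\{x<-x_0\}$.
\end{lemma}

\begin{proof}
Constants may depend on $f$ and $u$. For $\lambda\in\C$, put
\[
\widehat f_\lambda=\int_0^Le^{\lambda t}f(t)\,dt,\qquad U_\lambda=e^{\lambda L}f(L)-\int_0^Le^{\lambda t}u(t)\,dt .
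\]
Then $\widehat f_\lambda$ belongs to the domain of $\cL$, and
\begin{equation}\label{eq:lap}
(\cL+\lambda)\widehat f_\lambda=U_\lambda-f(0).
\end{equation}
For $(a,b)\in\C^2$, set
\begin{equation}\label{eq:ab}
n=\frac{b-a}2,\qquad\lambda=ab-\frac14,\qquad\cL_n=\partial_x^2-\tan x\,\partial_x-n^2\tan^2x .
\end{equation}
Let $v_0$ and $v_1$ solve $(\cL_n+\lambda)v=0$ with Cauchy data $(1,0)$ and $(0,1)$ at $x=0$. For $j=0,1$, the function
\[
\Phi_j(a,b)=\int_{-\theta}^\theta\int_{-x_0}^{x_0}U_\lambda(x,y)\,v_j(x)\,e^{iny}\cos x\,dx\,dy
\]
is entire on $\C^2$. Fix $\vartheta\in(\theta/2,\pi/2)$. By Lemma~\ref{lem:ode}, there is $\kappa>0$ such that
\begin{equation}\label{eq:half}
|\Phi_j(a,b)|\le C\exp\big(\kappa(a+\re b)+La\re b+\vartheta|\im b|\big)\qquad(a>0,\ \re b\ge0).
\end{equation}
The same holds with $a$ and $b$ exchanged, since $v_j$ depends only on $(\lambda,n^2)$.

Suppose that $a$ and $b$ both lie in $j+\frac12+2\N$. Then $n\in\Z$, the integer $k=\min(a,b)-\frac12$ has the parity of $j$, and $\lambda=\lambda_{k,n}$. So $v_j=\cos^{|n|}x\;Y(\sin x)$, where $Y$ is a multiple of $P_k(|n|,\cdot)$, and $v_je^{iny}$ is an eigenfunction of $\cL$. Lemma~\ref{lem:ode} bounds $Y$ by $e^{C(a+b)}$ on $[-\sin x_0,\sin x_0]$. As $\deg Y\le a+b$, Chebyshev's inequality for polynomials extends this bound to $[-1,1]$, with a larger $C$. Pairing \eqref{eq:lap} with $v_je^{iny}$ and increasing $\kappa$, we find
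\begin{equation}\label{eq:lattice}
|\Phi_j(a,b)|=\Big|\int_{\Sp}f(0)\,v_je^{iny}\,d\mu\Big|\le Ce^{\kappa(a+b)}\qquad(a,b\in j+\tfrac12+2\N).
\end{equation}

We now apply Lemma~\ref{lem:carlson} twice. For fixed $a\in j+\frac12+2\N$, estimates \eqref{eq:half} and \eqref{eq:lattice} give $|\Phi_j(a,b)|\le Ce^{\kappa a}\Gamma(1+b)$ for all real $b\ge1$. For fixed $b\ge1$, this bound and the symmetric form of \eqref{eq:half} then give
\[
|\Phi_j(a,b)|\le C\,\Gamma(1+a)\Gamma(1+b)\qquad(a,b\ge1).
\]
Fix $n\in\Z$ and let $\lambda\to+\infty$ in $\N+\frac12$, with $a,b=(\lambda+n^2+\frac14)^{1/2}\mp n$. We obtain $|\Phi_j|\le e^{o(\lambda)}$.

Write $w^{(n)}(x)=\int_{-\pi}^{\pi}w(x,y)e^{iny}dy$. Let $\psi$ solve $(\cL_n+\lambda)\psi=U_\lambda^{(n)}$, with $\psi=0$ for $x<-x_0$. By variation of constants, $\psi=\Phi_0v_1-\Phi_1v_0$ for $x\ge x_0$. Fix $x_1\in(x_0,\pi/2)$. Lemma~\ref{lem:ode} gives $|\psi|+|\psi'|\le e^{o(\lambda)}$ on $[x_0,x_1]$. Let $\chi(x)$ be smooth, equal to $1$ for $x\le x_0$ and to $0$ for $x\ge x_1$. By \eqref{eq:lap},
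\[
(\cL_n+\lambda)\big(\widehat f_\lambda^{(n)}-\chi\psi\big)=-f(0)^{(n)}-[\cL_n,\chi]\psi ,
\]
and the right side has norm at most $e^{o(\lambda)}$ in $L^2(\cos x\,dx)$. The spectrum of $\cL$ consists of integers, so the resolvent has norm at most $2$. Hence the norm of $\widehat f^{(n)}_\lambda$ on $\{x<-x_0\}$ is at most $e^{o(\lambda)}$.

Let $w(t)$ be the pairing of $e^{t/2}f(t)^{(n)}$ with a test function supported in $\{x<-x_0\}$. We have shown that $|\int_0^Le^{mt}w(t)\,dt|\le e^{o(m)}$ as $m\to\infty$ in $\N$. So the Laurent series at infinity of $\int_0^Lw(t)(\zeta-e^t)^{-1}dt$ converges for $|\zeta|>1$. This Cauchy transform therefore has no jump across $(1,e^L)$, and $w=0$. Since $n$ and the test function are arbitrary, the lemma follows.
\end{proof}

We also need unique continuation within a time slice. Let $\partial_tf=\cL f$ in an open set $\Omega\subset\R\times\Sp$. By Holmgren's theorem \cite[Theorem~8.6.5]{Ho}, every exterior conormal to the support of $f$ in $\Omega$ is characteristic, that is, it annihilates $X_1$ and $X_2$. By Bony's theorem \cite[Th\'eor\`eme~2.1]{Bo}, a closed set with this property is invariant under the flows of $X_1$ and $X_2$ in $\Omega$. These fields are bracket generating on $\Sp$, so Chow's theorem gives:
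\begin{itemize}
\item[(UC)] If $f$ vanishes near $(t,p)\in\Omega$, it vanishes near $(t,p')$ for every $p'$ in the connected component of $p$ in $\Omega_t$.
\end{itemize}

\begin{proposition}\label{pro:free}
Let $f$ be a solution with $f(T)=0$, whose $L^2$ control is supported in a compact set $S\subset[0,T]\times\Sp$. Let $0\le t_0<T$, and assume that for each $t\in(t_0,T]$ the slice $S_t$ misses some meridian. Then, for each such $t$, the function $f(t)$ vanishes on the component of $\Sp\setminus S_t$ that contains the poles.
\end{proposition}

\begin{proof}
Extend $f$ and its control by zero for $t>T$, and let $p_-$ be the south pole. By (UC), it is enough to show that $f$ vanishes near $(t,p_-)$ for all $t>t_0$. Otherwise there is a largest $t'\in(t_0,T]$ at which this fails. Choose a connected open neighbourhood $V$ of a meridian and $\eps\in(0,t')$ such that $[t'-\eps,t'+\eps]\times V$ is disjoint from $S$. By the maximality of $t'$ and (UC), $f(t'+\eps)=0$ on $V$. After a rotation, $\Sp\setminus V$ lies in a set $\{|x|\le x_0,\ |y|\le\theta\}$ as in Lemma~\ref{lem:back}. That lemma, applied on $[t'-\eps,t'+\eps]$, shows that $f$ vanishes near $(t',p_-)$, a contradiction.
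\end{proof}

\subsection{Cut-off arguments}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Let $S\subset\cO$ be compact and observable. The times at which $S_t$ meets every meridian form a compact set. This set is nonempty. Otherwise, since $S_t=\emptyset$ for small $t$, Proposition~\ref{pro:free} would show that only $f_0=0$ can be steered to zero from $S$. Let $t_0$ be its maximum. The set $\mathcal I$ of times $\tau$ satisfying (G1) is open and contains $t_0$. Thus $t^*=\sup\mathcal I>t_0$.

By Lemma~\ref{lem:hull} and the openness of $\pi_k$, it suffices to find $\tau\in\mathcal I$ and an observable compact subset of $\cO\cap\{t<\tau\}$. If $t^*=T$, the set $S$ will do.

Suppose that $t^*<T$. Then $t^*\notin\mathcal I$, so the connected compact set $\Sp\setminus\cO_{t^*}$ contains a meridian. Choose a connected open neighbourhood $V$ of this set, and $t_1\in(t_0,t^*)$, such that
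\[
\big([t_1,t^*]\times V\big)\cap S=\emptyset,\qquad[t_1,t^*]\times(\Sp\setminus V)\subset\cO .
\]
Take $t_1<t_2<\tau<t^*$ with $\tau\in\mathcal I$. Let $\chi(t)$ be smooth, equal to $1$ for $t\le t_1$ and to $0$ for $t\ge t_2$. Let $f$ go from $f_0$ to $0$ with a control $u$ supported in $S$. By Proposition~\ref{pro:free}, $f=0$ on $[t_1,t^*]\times V$. So $\chi f$ goes from $f_0$ to $0$ with the control $\chi u+\chi'f$, which is supported in
\[
(S\cap\{t\le t_2\})\cup\big([t_1,t_2]\times(\Sp\setminus V)\big)\subset\cO\cap\{t<\tau\}.
\]
This compact set does not depend on $f_0$, so it is observable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
The case $\omega=\Sp$ follows from part 1, so assume $\omega\ne\Sp$. Each set $\Psi[\Sp\setminus Z]$ contains $\cO$, and its slices have connected complements. Necessity thus follows from part 2.

Conversely, fix $f_0$. By part 1, for each component $Z$ there is a trajectory from $f_0$ to $0$ whose control has compact support in $\Psi[\Sp\setminus Z]$. In the compact space $\Sp\setminus\omega$, a component is the intersection of the open and closed sets containing it. Hence this control also vanishes near $\Psi[Z']$, for some relatively open and closed $Z'\supset Z$. By compactness, we can partition $\Sp\setminus\omega$ into compact sets $Z_1,\dots,Z_m$ with the following property: there are trajectories $f_j$ from $f_0$ to $0$ whose controls $u_j$ vanish near $\overline{\Psi[Z_j]}$, near $t=0$ and near $t=T$.

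The sets $\overline{\Psi[Z_j]}$ are compact and disjoint. Take a smooth partition of unity $(\chi_j)$ on $[0,T]\times\Sp$ with $\chi_j=1$ near $\overline{\Psi[Z_j]}$. Then $f=\sum\chi_jf_j$ goes from $f_0$ to $0$ with the control
\[
u=\sum_j\big(\chi_ju_j+[\partial_t-\cL,\chi_j]f_j\big).
\]
It belongs to $L^2$ because $f_j$, $X_1f_j$ and $X_2f_j$ do. It vanishes near each $\overline{\Psi[Z_j]}$, where $f=f_j$. Near $t=0$ all the $f_j$ equal $e^{t\cL}f_0$. Near $t=T$ they all vanish, since the semigroup is injective. Hence $u$ has compact support in $\cO$.
\end{proof}

\subsection{Fixed and rotating regions}

\begin{proof}[Proof of Theorem~\ref{thm:rot}]
Write $\gamma=2k+1+ic$, so that $\pi_k(t,R_{ct}p)=e^{\gamma t}z(p)$.

Let $T_*(\omega,c)<\tau<T$. Then (G1) holds. The set $z(\omega)$ is relatively open in $\overline\D$. So for each $k$ and each $\zeta$ with $|\zeta|=1$ there is $t\in(0,\tau)$ with $e^{-\gamma t}\zeta\in z(\omega)$. The open set $\pi_k(\cO\cap\{t<\tau\})$ therefore contains the unit circle, and hence a slightly larger circle. Thus (G2) holds, and Theorem~\ref{thm:main} gives compact null controllability.

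Next let $A\subset\Sp$ be compact, and suppose that $S=\{(t,R_{ct}p):0\le t\le T',\ p\in A\}$ is observable. We claim that
\begin{equation}\label{eq:nec}
T'\ge T_*(A,c)\qquad\text{and}\qquad T'>T_0(A,c).
\end{equation}
If $A$ missed a meridian, Proposition~\ref{pro:free} would force every $f_0$ to vanish on fixed polar caps. So $A$ meets every meridian. Let $|\zeta|=1$ and $\sigma_0\ge0$, and suppose that $e^{\gamma\sigma_0}\zeta\in\widehat{L_k}$. The spiral $\{e^{\gamma\sigma}\zeta:\sigma\ge\sigma_0\}$ is unbounded, so it meets $L_k$. Thus $e^{\gamma\sigma}\zeta=e^{\gamma t}z(p)$ for some $\sigma\ge\sigma_0$, $t\le T'$ and $p\in A$. As $|z(p)|\le1$, we get
\[
e^{-\gamma(t-\sigma)}\zeta\in z(A),\qquad0\le t-\sigma\le T'-\sigma_0 .
\]
By Lemma~\ref{lem:hull}, we may take $\sigma_0=0$ for every $k$, and for $k=0$ some $\sigma_0>0$ independent of $\zeta$. This proves \eqref{eq:nec}.

Part 2 is \eqref{eq:nec} with $A=\overline\omega$ and $T'=T$. Finally, an observable compact subset of $\cO$ lies in a set $S$ as above, with $A\subset\omega$ and $T'<T$. Then $T>T'\ge T_*(A,c)\ge T_*(\omega,c)$, which completes part 1.
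\end{proof}

\section{Regions bounded by meridians}\label{s:lune}

For an open interval $J$ of length less than $2\pi$, let $\Lambda_J=\{z\ne0,\ y\in J\}$. Let $J_\delta$ be $J$ shortened by $\delta$ at each end. We use the norms
\[
[h]_{(a,b),J}=\sup_{0<\rho<1}\rho^{1/4}\,\|h\|_{(a,b)\times(\Lambda_J\cap\{|z|>\rho\})}.
\]
They are dominated by the $L^2$ norm on $(a,b)\times\Lambda_J$. They allow the singularity $|z|^{-5/4}$, because $\int_{|z|>\rho}|z|^{-5/2}d\mu\le C\rho^{-1/2}$. This leaves room for simple poles at $\zeta=0$, which still produce elements of $\cG$. Indeed, the formula for $P_k$ gives $P_k(-1,s)=-\frac14(1-s^2)P_{k-2}(1,s)$, and so
\begin{equation}\label{eq:refl}
\cE_k\zeta^{-1}=-\tfrac14E_{k-2,-1},\qquad k\ge2 .
\end{equation}

\begin{lemma}\label{lem:lune}
Fix a nonempty open interval $J^0$. For all sufficiently large $K$, depending only on $J^0$, the following holds with $\delta=K^{-1/2}$. Let $J_\delta\supset J^0$, and let $h\in\cG$ have levels less than $2K$, all of the same parity. Then there is $h_1\in\cG$, with levels less than $K$ and of that parity, such that
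\[
[h-h_1]_{(-\infty,-2\delta),J_\delta}\le K^{-1}[h]_{(-\delta,\delta),J}.
\]
\end{lemma}

\begin{proof}
Let $M=[h]_{(-\delta,\delta),J}$, and write $\lesssim$ for an inequality up to a factor $K^{CK}$ with $C=C(J^0)$. Put
\[
\Sigma_m=\{0<|\zeta|<e^{-m/K},\ \arg\zeta\in J_{m/K}\},\qquad|F|_m=\sup_{\Sigma_m}|\zeta|^{5/4}|F(\zeta)|\qquad(m=1,2).
\]
Cauchy's estimates in the variable $\log\zeta$ give $|D^jF|_2\lesssim|F|_1$ for $j\le2K$. We use \eqref{eq:FGH} with $N=2K$, where $I$ consists of the integers in $[0,2K)$ of the given parity. Fix $k\in I$ with $k\ge K$.

Apply Lemma~\ref{lem:sep} with $t_0=0$, $\eta=1/K$ and $z(p_0)=\zeta\in\Sigma_1$. The box lies in $(-\delta,\delta)\times(\Lambda_J\cap\{|z|>|\zeta|/2\})$, so $|H_k|_1\lesssim M$. At a point $\zeta_*\in\Sigma_2$ of modulus $1/2$, the same lemma and Cauchy's estimate in $\sigma$ give $|\kappa_k(D)G_k(\zeta_*)|\lesssim M$.

Since $k!\,H_k=(D+1)\cdots(D+k)G_k$, Lemma~\ref{lem:euler} gives $\alpha\in\C$ with $|G_k-\alpha\zeta^{-1}|_1\lesssim M$. Apply $\kappa_k(D)$ to this difference at $\zeta_*$. As $\kappa_k(-1)\ge2^{-k}$, we get $|\alpha|\lesssim M$. Hence $|G_k|_1\lesssim M$.

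The roots of $q_k$ are $-(k+j+1)/2\le-3/2$ and $(j-k)/2$, with $j\in I$. By the parity assumption, the latter are distinct integers less than $K$. Lemma~\ref{lem:euler} therefore gives
\[
F_k=F_k^\flat+\sum_{-1\le\nu<K}\alpha_\nu\zeta^\nu,\qquad|F_k^\flat|_1\lesssim M .
\]
Let $\widetilde F_k^\flat$ be obtained in the same way from $\overline h$, and set
\[
h_3=\sum_{k\in I,\ k\ge K}\Big(\cE_kF_k^\flat+\overline{\cE_k\widetilde F_k^\flat}\Big).
\]
By \eqref{eq:refl}, $h-h_3=h_1+h_2$, with $h_1,h_2$ as in Lemma~\ref{lem:low} and all levels in $I$.

If $t\le-\delta/2$ and $p\in\Lambda_{J_\delta}$, then $\pi_k(t,p)\in\Sigma_2$. Also $k(k+1)-\frac54(2k+1)\ge K^2/2$ for $k\ge K\ge4$. Thus, at these points,
\[
|h_3(t,p)|\lesssim M\,e^{K^2t/2}|z(p)|^{-5/4}.
\]
Apply Lemma~\ref{lem:low} on $(-\delta,-\delta+1/K)$ with $\omega=\Lambda_{J^0}\cap\{|z|>1/2\}$. It gives $\|h_2(-\delta)\|\lesssim M$. By \eqref{eq:diss}, $\|h_2(t)\|\lesssim Me^{K^2t/2}$ for $t\le-2\delta$. Altogether,
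\[
[h_2+h_3]_{(-\infty,-2\delta),J_\delta}\le K^{CK}e^{-K^{3/2}}M\le M/K
\]
for large $K$.
\end{proof}

\begin{proposition}\label{pro:lune}
Let $0<a<b$ and $J'\Subset J$. There is $C$ such that, for all $g\in\cG$,
\[
\|g\|_{(0,a)\times(\Lambda_{J'}\cap\{|z|>1/2\})}\le C\|g\|_{(a,b)\times\Lambda_J}.
\]
\end{proposition}

\begin{proof}
The lune is invariant under $s\mapsto-s$, so we may treat the even and odd parts of $g$ separately. Assume therefore that all levels of $g$ have the same parity. Let $M=\|g\|_{(a,b)\times\Lambda_J}$, let $b_1=(a+b)/2$, and choose $J'\Subset J^0\Subset J$.

Fix a large $K_0$, and take $m$ such that the levels of $g$ are less than $2^mK_0$. Start from $h=g$ on $(a,b)\times\Lambda_J$. Apply Lemma~\ref{lem:lune} successively with $K=2^{m-1}K_0,\dots,2K_0,K_0$. Each time, use it on the last $2K^{-1/2}$ units of the current time interval, and replace $h$ by $h_1$. One step lowers the final time by $3K^{-1/2}$, shortens the longitude interval by $K^{-1/2}$ at each end, and multiplies the norm of $h$ by at most $1+1/K$. Over all steps, $\sum K^{-1/2}\le4K_0^{-1/2}$ and $\sum K^{-1}\le1$. So for $K_0$ large, independently of $g$, we reach $h\in\cG$ with levels less than $K_0$ such that
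\[
[h]_{(a,b_1),J^0}+[g-h]_{(-\infty,b_1),J^0}\le CM .
\]

It remains to estimate $h$. Fix $t_0\in(a,b_1)$. For $k<K_0$, Lemma~\ref{lem:sep} bounds $H_k$ by $CM$ on each compact subset of the sector $\{0<|\zeta|<e^{(2k+1)t_0},\ \arg\zeta\in J^0\}$. In this simply connected sector,
\[
\binom{D+k}kq_k(D)F_k=H_k
\]
is a linear differential equation without singular points. Subtract from $F_k$ the solution of the homogeneous equation with the same Cauchy data at a fixed point. The difference and its derivatives are bounded by $CM$ on compact subsets. Do the same for $\overline h$.

On the connected set $\Omega=(-\infty,t_0)\times\Lambda_{J^0}$, we obtain $h=h'+h''$. Here $|h'|\le CM$ on each compact subset, and $h''$ lies in a fixed finite-dimensional space of real-analytic functions. On a closed ball in $(a,t_0)\times\Lambda_{J^0}$, the $L^2$ norm of $h''=h-h'$ is at most $CM$. Hence $|h''|\le CM$ on each compact subset of $\Omega$, which concludes the proof.
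\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lune}]
By compactness, there are finitely many rectangles $(a_j,b_j)\times J^j\subset U$, with $a_j>0$, and relatively compact subintervals of the $J^j$ that cover the circle. With $a=\min a_j$, Proposition~\ref{pro:lune} gives
\[
\|g\|_{(0,a)\times\{|z|>1/2\}}\le C\|g\|_\cO,\qquad g\in\cG .
\]
By Theorem~\ref{thm:rot}, the set $(0,a)\times\{|z|>1/2\}$ is observable. So $\cO$ is observable.

For the rotating lune, $U$ projects onto the circle when $|c|T>2\pi-\theta$. Conversely, $T_0(\overline{\Lambda_{(0,\theta)}},c)=(2\pi-\theta)/|c|$, which is $+\infty$ for $c=0$. Part 2 of Theorem~\ref{thm:rot} thus excludes null controllability when $|c|T\le2\pi-\theta$. Once two polar caps are removed, the closure of the region misses a meridian, and the same statement excludes every $T$.
\end{proof}

\appendix

\section{Technical lemmas}

\begin{lemma}\label{lem:ode}
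Let $0<x_1<\pi/2$ and $\eps>0$. There is $C$ such that, for $a>0$ and $\re b\ge0$, the solutions $v_0,v_1$ associated with \eqref{eq:ab} satisfy
\[
|v_j(x)|+|v_j'(x)|\le C\exp\big(C(a+\re b)+\eps|\im b|\big),\qquad|x|\le x_1 .
\]
\end{lemma}

\begin{proof}
Put $\beta=\im b$, $m=1+a+\re b$ and $r=\sqrt{m(m+|\beta|)}$, so that $r^2\ge\max(1,|\beta|)$. Then $n^2=-\beta^2/4+O(r^2)$ and $\lambda=O(r^2)$. On $[-x_1,x_1]$ the equation reads
\[
v''=\tan x\,v'-\tfrac14\beta^2\tan^2x\,v+O(r^2)\,v .
\]
Let $w=\frac14\beta^2\tan^2x+r^2$ and $E=|v'|^2+w|v|^2$. Since $w\ge r|\beta\tan x|$, we have $|w'|\le C|\beta|w/r\le Crw$. The terms in $\beta^2\tan^2x\,\re(\bar vv')$ cancel in $E'$, so $|E'|\le CrE$. As $E(0)\le r^2$, Gronwall's lemma gives $|v|+|v'|\le e^{Cr}$. Finally, $Cr\le C_\eps m+\eps|\beta|$.
\end{proof}

The next lemma is a quantitative form of Carlson's theorem. What matters is that its constant does not depend on $B$.

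\begin{lemma}\label{lem:carlson}
Let $0<\vartheta<\pi/2$, $\kappa\ge0$ and $w_0\in\{\frac12,\frac32\}$. Let $\varphi$ be entire, and assume that, for some $M,B\ge0$,
\[
|\varphi(w)|\le Me^{B\re w+\vartheta|\im w|}\quad(\re w\ge0),\qquad|\varphi(w)|\le Me^{\kappa w}\quad(w\in w_0+2\N).
\]
Then $|\varphi(\xi)|\le CM\,\Gamma(1+\xi)$ for all real $\xi\ge1$, with $C=C(\vartheta,\kappa)$.
\end{lemma}

\begin{proof}
By continuity we may assume that $\xi\notin w_0+2\N$. Choose $d\in(0,1)$ with $\vartheta+d\pi/2<\pi/2$. Put $\sigma(w)=\sin\frac\pi2(w-w_0)$, and integrate
\[
\frac{\varphi(w)\,\sigma(\xi)}{\Gamma(1+dw)\,\sigma(w)\,(w-\xi)}
\]
over the boundary of the strip $0<\re w<w_0+2m+1$. On both sides, $|\sigma(w)|\ge\frac12e^{\pi|\im w|/2}$. Moreover $|\Gamma(1+dw)|\ge e^{-d\pi|\im w|/2}\,\Gamma(1+d\re w)$ for $\re w\ge0$, by \cite[(5.6.7)]{NIST}. So the integrand decays exponentially in $|\im w|$. The integral over the left side is at most $CM$, and the one over the right side tends to $0$ as $m\to\infty$.

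The residue at $\xi$ is $\varphi(\xi)/\Gamma(1+d\xi)$. At $w\in w_0+2\N$ we have $|\sigma(\xi)|\le\frac\pi2|\xi-w|$, so the residue there is at most $Me^{\kappa w}/\Gamma(1+dw)$ in modulus. These bounds have a sum at most $CM$. Hence $|\varphi(\xi)|\le CM\,\Gamma(1+d\xi)\le CM\,\Gamma(1+\xi)$.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $\Sigma=\{0<|\zeta|<r,\ \arg\zeta\in J\}$, where $J$ is an interval of length less than $2\pi$, and let $|F|_*=\sup_\Sigma|\zeta|^{5/4}|F|$. Let $q$ be a monic polynomial of degree $d$. Assume that each root of $q$ is either a real number at most $-3/2$, or a simple root that is an integer at least $-1$. Then for every $F\in\zeta^{-1}\C[\zeta]$ there are constants $\alpha_\nu$ such that
\[
\Big|F-\sum_{q(\nu)=0,\ \nu\ge-1}\alpha_\nu\zeta^\nu\Big|_*\le11^d\,|q(D)F|_* .
\]
\end{lemma}

\begin{proof}
First let $q(D)=D-\nu$ and $V=(D-\nu)F$, so that $(\zeta^{-\nu}F)'=\zeta^{-\nu-1}V$. If $\nu\le-3/2$, then $\zeta^{-\nu}F\to0$ at the origin. Integrating along a radius from $0$ gives $|F|_*\le4|V|_*$. If $\nu\ge-1$, fix $\zeta_1$ on the outer arc of $\Sigma$ and let $\alpha=\zeta_1^{-\nu}F(\zeta_1)$. Integrating from $\zeta_1$ along the arc, and then inwards along a radius, gives $|F-\alpha\zeta^\nu|_*\le(2\pi+4)|V|_*$.

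In general, write $q(n)=(n-\nu)\tilde q(n)$ and apply this case to $\tilde q(D)F$. If $\nu\ge-1$, the root is simple, so
\[
\tilde q(D)F-\alpha\zeta^\nu=\tilde q(D)\big(F-\alpha\zeta^\nu/\tilde q(\nu)\big).
\]
The result follows by induction on $d$.
\end{proof}

\end{document}
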